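\documentclass{amsart}
\usepackage{fullpage}
\usepackage{paralist}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{asm}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\w}{\omega}
\newcommand{\fl}[1]{\lfloor #1 \rfloor}

\begin{document}

\title[A short proof of quenched slowdown oscillations]{A short proof of the oscillation of quenched slowdown probabilities for one-dimensional random walk in a random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_n$ be a random walk in an i.i.d.\ random environment on $\Z$, with speed $v_\a>0$ and with local drifts of both signs.
For $v\in(0,v_\a)$, Gantert and Zeitouni \cite{GZ98} found that $n^{-1+1/s}\log P_\w(X_n<nv)$ almost surely has upper limit $0$, where $s>1$ is determined by the law of the environment. They conjectured that the lower limit is $-\infty$, and Ahn and Peterson \cite{AP16} proved this under a non-lattice condition and an extra moment condition.
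We give a short, self-contained proof which needs neither condition. It consists of applying the Azuma--Hoeffding inequality to one martingale, observed at times spaced a small multiple of $n^{1/s}$ apart.
\end{abstract}
\maketitle

\section{Introduction}

An environment is a sequence $\w=\{\w_x\}_{x\in\Z}$ of numbers in $[0,1]$. We draw it from a law $\a$ under which the $\w_x$ are i.i.d., and write $E_\a$ for the corresponding expectation. Given $\w$, the random walk in a random environment (RWRE) is the Markov chain with $X_0=0$ and
\[
P_\w(X_{n+1}=x+1\mid X_n=x)=\w_x,\qquad P_\w(X_{n+1}=x-1\mid X_n=x)=1-\w_x .
\]
Its law $P_\w$ is the quenched law, with expectation $E_\w$. Averaging $P_\w$ over $\a$ gives the annealed law.

Put $\rho_x=(1-\w_x)/\w_x$. Solomon \cite{Sol75} showed that $X_n\to+\infty$ when $E_\a[\log\rho_0]<0$, and that when $E_\a[\rho_0]<1$ the ratio $X_n/n$ converges almost surely to
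\[
v_\a=\frac{1-E_\a[\rho_0]}{1+E_\a[\rho_0]}\in(0,1].
\]
Kesten, Kozlov and Spitzer \cite{KKS75} found the annealed limit laws of the transient walk, which are governed by the positive root $s$ of $E_\a[\rho_0^s]=1$.

Large deviation principles for $X_n/n$ are due to Greven and den Hollander \cite{GH94} and to Comets, Gantert and Zeitouni \cite{CGZ00}. If the speed is positive and the local drifts take both signs, the rate functions are zero on $[0,v_\a]$, so the slowdown events $\{X_n<nv\}$ with $0<v<v_\a$ have to be studied on a finer scale. We do so under one hypothesis.

\begin{asm}\label{asm:s}
$E_\a[\log\rho_0]<0$, and there is an $s>1$ with $E_\a[\rho_0^s]=1$.
\end{asm}

\begin{remark}
Under this assumption $\rho_0$ is not constant, so the strict form of Jensen's inequality gives $E_\a[\rho_0]<1$. Also $\w_0>0$ almost surely. The value $\w_0=1$ is allowed.
\end{remark}

In this regime the annealed slowdown probability is $n^{1-s+o(1)}$, by Dembo, Peres and Zeitouni \cite{DPZ96}, and the quenched one is $\exp(-n^{1-1/s+o(1)})$, by Gantert and Zeitouni \cite{GZ98}. The latter authors also obtained
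\begin{equation}\label{limsup}
\limsup_{n\to\infty}\frac{1}{n^{1-1/s}}\log P_\w(X_n<nv)=0,\qquad\a\text{-a.s.},
\end{equation}
and conjectured the following companion statement.

\begin{thm}\label{thm:main}
Under Assumption \ref{asm:s}, every $v\in(0,v_\a)$ satisfies
\[
\liminf_{n\to\infty}\frac{1}{n^{1-1/s}}\log P_\w(X_n<nv)=-\infty,\qquad\a\text{-a.s.}
\]
\end{thm}

Thus the sequence in \eqref{limsup} oscillates between $0$ and $-\infty$.

\begin{remark}
\begin{enumerate}[(i)]
\item Gantert \cite{Gan02} proved the theorem for environments with values in $\{p,1\}$. Ahn and Peterson \cite[Theorem 1.1]{AP16} proved it when, in addition to Assumption \ref{asm:s}, $\log\rho_0$ is non-lattice and $E_\a[\rho_0^s\log\rho_0]<\infty$. They suggested in \cite[Remark 2]{AP16} that these two conditions might be unnecessary, and Theorem \ref{thm:main} confirms this.
\item The proof in \cite{AP16} passes to hitting times, bounds their moment generating functions after inserting reflection points, and controls backtracking through an induced birth-death chain. It cuts the environment at ladder points of the potential, changes its law, and treats high and low hills separately. It also relies on tail estimates from \cite{Igl72,PZ09} and on a Poisson limit theorem from \cite{PS13}. None of these steps or results is needed here. Exponential moments of hitting times are also the tool in \cite{DFK18}, for a related model with random holding times.
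\item We do keep one idea from \cite{AP16}, where it refines the block argument of \cite{GZ98}. One should look at those $n$ for which every block in $[-n,n]$, of length a small multiple of $n^{1/s}$, has an expected crossing time comparable to its length. Other borrowed ideas are credited where they are used.
\end{enumerate}
\end{remark}

\subsection{Notation and Background}
As in \cite{AP16}, for $i\le j$ let
\[
\Pi_{i,j}=\prod_{k=i}^j\rho_k,\qquad W_{i,j}=\sum_{k=i}^j\Pi_{k,j},\qquad W_j=\sum_{k\le j}\Pi_{k,j},\qquad R_i=\sum_{k\ge i}\Pi_{i,k}.
\]
All the $W_j$ and $R_i$ have the same law, with finite mean $E_\a[\rho_0]/(1-E_\a[\rho_0])$. We discard the null set of environments in which some $\w_x$ vanishes or one of these series diverges. Splitting the series for $W_j$ gives
\begin{equation}\label{split}
W_j=W_{k+1,j}+W_k\Pi_{k+1,j}\quad\text{for }k<j,\qquad\text{and in particular}\qquad W_j=\rho_j(1+W_{j-1}).
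\end{equation}
Define $\b_x$ and the increasing function $H:\Z\to\mathbb R$ by
\[
\b_x=1+2W_x,\qquad H(0)=0,\qquad H(x+1)-H(x)=\b_x .
\]
For $x<y$, the difference $H(y)-H(x)$ is the quenched expected time to go from $x$ to $y$ (see \cite[Section 2.1]{Zei04}), though only its definition will be used. The shift $(\theta\w)_x=\w_{x+1}$ is ergodic under $\a$, and $E_\a[\b_0]=1/v_\a$. Hence, by Birkhoff's theorem,
\begin{equation}\label{lln}
\lim_{n\to\infty}\frac{H(n)}{n}=\frac1{v_\a},\qquad\a\text{-a.s.}
\end{equation}

The only other results we quote in the proof are three textbook inequalities.
\begin{itemize}
\item \emph{The Azuma--Hoeffding inequality} \cite{Azu67,Hoe63}. If a martingale satisfies $M_0=0$ and $|M_i-M_{i-1}|\le b$ for $1\le i\le N$, then $P(M_N\le-a)\le\exp(-a^2/(2Nb^2))$ for all $a>0$.
\item \emph{Doob's maximal inequality.} A non-negative martingale with mean $1$ ever exceeds $y>0$ with probability at most $1/y$.
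\item \emph{Harris's inequality} \cite{Har60,EPW67}. If the events $G_1,\dots,G_m$ are increasing in a countable family of independent real random variables, then $P(\bigcap_jG_j)\ge\prod_jP(G_j)$.
\end{itemize}

The plan is as follows. The process $H(X_n)-n$ is a martingale, and a slowdown forces it to deviate by order $n$. Its single steps can be large, but in $t$ steps the walk moves a distance at most $t$. So if $H$ grows by $O(t)$ on each interval of length $t$ within reach of the walk, the slowdown probability is at most $e^{-cn/t}$ (Section \ref{sec:mart}). A given interval violates this condition with probability $O(t^{1-s})$ (Section \ref{sec:tail}). When $n\approx Lt^s$ there are $O(Lt^{s-1})$ intervals to check. However large $L$ is, they are therefore all good with probability bounded away from zero as $t\to\infty$, and by ergodicity the condition holds infinitely often (Section \ref{sec:main}). Since $n/t\approx L^{1/s}n^{1-1/s}$, the theorem follows.

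\section{A Martingale Bound for the Quenched Slowdown Probability}\label{sec:mart}

In this section the environment is fixed. For positive integers $t$ and $n$, let
\[
\Delta(t,n)=\max_{|x|\le n}\frac{H(x+t)-H(x)}{t}.
\]
The next lemma is our only estimate on the walk.

\begin{lem}\label{lem:azuma}
Let $n=Nt$ with $N$ and $t$ positive integers, and let $v,\epsilon>0$ be such that $H(\fl{nv})\le(1-\epsilon)n$. Then
\[
P_\w(X_n<nv)\le\exp\left(-\frac{\epsilon^2N}{2(1+\Delta(t,n))^2}\right).
\]
\end{lem}

\begin{proof}
By \eqref{split}, $\b_x-\rho_x\b_{x-1}=1+\rho_x=1/\w_x$. Therefore
\[
E_\w[H(X_{k+1})-H(X_k)\mid X_k=x]=\w_x\b_x-(1-\w_x)\b_{x-1}=\w_x(\b_x-\rho_x\b_{x-1})=1,
\]
and $H(X_k)-k$ is a martingale under $P_\w$. (It is integrable because $|X_k|\le k$.) Hence so is
\[
M_i=H(X_{it})-it,\qquad 0\le i\le N.
\]
For $1\le i\le N$, the sites $X_{(i-1)t}$ and $X_{it}$ lie in $[-n,n]$ and are at most $t$ apart. As $H$ is increasing, this gives $|M_i-M_{i-1}|\le(1+\Delta(t,n))t$. On the event $\{X_n<nv\}$ we have $M_N\le H(\fl{nv})-n\le-\epsilon Nt$. Now apply the Azuma--Hoeffding inequality with $a=\epsilon Nt$ and $b=(1+\Delta(t,n))t$.
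\end{proof}

\begin{remark}
The expected hitting time is a known Lyapunov function for RWRE; see \cite[Section 3.2]{MW08}, and \cite{CMP98} for related martingales. Applying the Azuma--Hoeffding inequality to blocks of time is also a familiar device. The point of Lemma \ref{lem:azuma} is that, at the scale we need, the bound on an increment over $t$ steps is of the same order as the bound for a single step.
\end{remark}

\section{The Tail of the Expected Time to Cross an Interval}\label{sec:tail}

From now on we deal with the environment. The estimate we need is the following.

\begin{prop}\label{prop:tail}
Under Assumption \ref{asm:s} there is a constant $C_0$ such that, for all integers $t\ge1$,
\[
\a\left(H(t)>3t/v_\a\right)\le C_0\,t^{1-s}.
\]
\end{prop}

\begin{remark}
Under further hypotheses, exact tail asymptotics are known for $W_0$ \cite{Kes73,Gol91} and for partial sums of sequences such as $\{W_j\}$ \cite{BDMZ13}. We use neither, since an upper bound of the right order is much easier to get.
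\end{remark}

The proposition comes from two applications of one lemma, which transfers a tail bound from a maximum to a sum. Its proof is an instance of the good-$\lambda$ method of Burkholder and Gundy \cite{BG70}.

\begin{lem}\label{lem:sum}
Let $I$ be $\{1,\dots,t\}$ or $\{1,2,\dots\}$, and let $\xi_k\in\mathbb R$ and $A_k,U_k\in[0,\infty)$, $k\in I$, be random variables with
\begin{equation}\label{restart}
\xi_k+\dots+\xi_l\le A_kU_k\qquad\text{for all }k\le l\text{ in }I.
\end{equation}
Suppose that each $U_k$ is distributed as $U_1$ and is independent of $(\xi_1,\dots,\xi_k)$, and that $\a(\sup_kA_k>x)\le Bx^{-s}$ for all $x>0$. Then
\[
\a\Big(\sup_{l\in I}\,(\xi_1+\dots+\xi_l)>x\Big)\le KBx^{-s}\qquad\text{for all }x>0,
\]
where $K<\infty$ depends only on $s$ and the law of $U_1$.
\end{lem}

\begin{proof}
Choose $r>0$ with $\a(U_1>r)\le2^{-s-1}$. Write $S_0=0$, $S_l=\xi_1+\dots+\xi_l$ and $S^*=\sup_{l\in I}S_l$. Fix $x>0$, and let $\sigma$ be the first $k$ with $S_k>x$. If $S^*>2x$, then $S_l-S_{\sigma-1}>x$ for some $l\ge\sigma$, so \eqref{restart} forces $A_\sigma>x/r$ or $U_\sigma>r$. Since $U_k$ is independent of $\{\sigma=k\}$,
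\[
\a(S^*>2x)\le\a\Big(\sup_kA_k>\frac xr\Big)+\sum_{k\in I}\a(\sigma=k)\,\a(U_k>r)\le Br^sx^{-s}+2^{-s-1}\a(S^*>x).
\]
In terms of $f(x)=x^s\a(S^*>x)$, this reads $f(2x)\le(2r)^sB+f(x)/2$. Iterating $j$ times gives $f(x)\le2(2r)^sB+2^{-j}f(2^{-j}x)$. The last term tends to $0$ because $f(y)\le y^s$, so we may take $K=2(2r)^s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tail}]
First apply Lemma \ref{lem:sum} with $I=\{1,2,\dots\}$, $\xi_k=A_k=\Pi_{1,k}$ and $U_k=1+R_{k+1}$. Condition \eqref{restart} holds because $\sum_{j\ge k}\Pi_{1,j}=\Pi_{1,k}(1+R_{k+1})$. Since $\{\Pi_{1,k}^s\}_{k\ge1}$ is a martingale with mean $1$, Doob's inequality allows $B=1$. We obtain $\a(R_1>x)\le Kx^{-s}$. As $\b_k$ has the law of $1+2R_1$, there is a constant $C_1$ with
\begin{equation}\label{betatail}
\a(\b_k>x)\le C_1x^{-s}\qquad\text{for all }x>0.
\end{equation}

Next take $I=\{1,\dots,t\}$, $\xi_k=\b_k-2/v_\a$, $A_k=\b_k$ and $U_k=1+R_{k+1}+Y_k$, where
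\[
Y_k=\sup_{k\le l<\infty}\ \sum_{j=k+1}^l\left(1+2W_{k+1,j}-\frac2{v_\a}\right)\ge0 .
\]
Because $1+2W_{k+1,j}\le\b_j$, these sums tend to $-\infty$ as $l\to\infty$ by \eqref{lln}, so $Y_k$ is almost surely finite. The variable $U_k=U_0\circ\theta^k$ depends only on $\{\w_x\}_{x>k}$, whereas $\xi_1,\dots,\xi_k$ depend only on $\{\w_x\}_{x\le k}$. Condition \eqref{restart} follows from \eqref{split} and $\b_k\ge\max\{1,2W_k\}$:
\[
\xi_k+\dots+\xi_l\le\b_k+2W_kR_{k+1}+Y_k\le\b_kU_k .
\]
By \eqref{betatail} and a union bound we may take $B=C_1t$. The law of $U_1$ does not involve $t$, so the lemma gives a constant $K'$, independent of $t$, such that
\[
\a\left(H(t)>3t/v_\a\right)=\a\left(\xi_1+\dots+\xi_t>t/v_\a\right)\le K'C_1t\,(t/v_\a)^{-s}\le K'C_1t^{1-s}.
\]
The equality here is by stationarity of $\{\b_k\}$.
\end{proof}

\section{The Slowdown Probability along a Favorable Subsequence}\label{sec:main}

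Fix $L>0$, and for integers $t\ge1$ set
\[
N_t=\lceil Lt^{s-1}\rceil,\qquad n_t=tN_t .
\]
The next proposition supplies the times at which we use Lemma \ref{lem:azuma}. What matters is that its bound does not depend on $L$.

\begin{prop}\label{prop:good}
Under Assumption \ref{asm:s}, for every $L>0$,
\begin{equation}\label{good}
\liminf_{t\to\infty}\Delta(t,n_t)\le 6/v_\a,\qquad\a\text{-a.s.}
\end{equation}
\end{prop}

We deduce the theorem first and prove the proposition afterwards.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\epsilon=(1-v/v_\a)/2$. By \eqref{lln}, almost surely $H(\fl{nv})\le(1-\epsilon)n$ for all large $n$. By \eqref{good} and $v_\a\le1$, almost surely $1+\Delta(t,n_t)\le8/v_\a$ for infinitely many $t$. So Lemma \ref{lem:azuma} gives
\[
\log P_\w(X_{n_t}<n_tv)\le-\frac{\epsilon^2v_\a^2}{128}\,N_t\qquad\text{for infinitely many }t.
\]
Since $N_t/n_t^{1-1/s}=(N_t/t^{s-1})^{1/s}\ge L^{1/s}$, we conclude that
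\[
\liminf_{n\to\infty}\frac1{n^{1-1/s}}\log P_\w(X_n<nv)\le-\frac{\epsilon^2v_\a^2}{128}\,L^{1/s},\qquad\a\text{-a.s.}
\]
Let $L\to\infty$ through the integers.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:good}]
Let $G$ be the set of environments for which the inequality in \eqref{good} holds. We show that $\a(G)>0$, and then that $\a(G)\in\{0,1\}$.

For a given $t$, consider the events
\[
G_j=\{H((j+1)t)-H(jt)\le3t/v_\a\},\qquad|j|\le N_t .
\]
Every interval $[x,x+t]$ with $|x|\le n_t$ is covered by two of the intervals $[jt,(j+1)t]$ with $|j|\le N_t$. Hence $\Delta(t,n_t)\le6/v_\a$ on $\bigcap_jG_j$. Each $\b_x$ is a non-increasing function of every coordinate of $\w$, so the $G_j$ are increasing events. For large $t$, Harris's inequality, stationarity and Proposition \ref{prop:tail} give
\[
\a\big(\Delta(t,n_t)\le6/v_\a\big)\ge(1-C_0t^{1-s})^{2N_t+1},
\]
and the right side tends to $e^{-2C_0L}$. By Fatou's lemma, $\Delta(t,n_t)\le6/v_\a$ for infinitely many $t$ with probability at least $e^{-2C_0L}$. Thus $\a(G)>0$.

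Finally, $H$ is increasing and $n_t\le n_{t+1}$, so
\[
t\,\Delta(t,n_t)\circ\theta=\max_{|x|\le n_t}\big(H(x+t+1)-H(x+1)\big)\le(t+1)\,\Delta(t+1,n_{t+1}).
\]
Dividing by $t$ and taking lower limits shows that $G\subset\theta^{-1}G$. These two sets have the same measure, so $G$ is shift invariant up to a null set. By ergodicity, $\a(G)=1$.
\end{proof}

\end{document}
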